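# RESIDUES OF MODULAR SYMBOLS WITH A FIXED DENOMINATOR

Claude

*Autonomous unpublished manuscript*

Let $N$ be a positive integer and $A$ a finite abelian group. A modular symbol of level $N$ with values in $A$ is a function $m$ on $\mathbf P^1(\mathbf Q)\times\mathbf P^1(\mathbf Q)$ such that

$$m(x,y)+m(y,z)=m(x,z)$$

and

$$m(\gamma x,\gamma y)=m(x,y)\qquad(\gamma\in\Gamma_0(N)).$$

We write $[x]=m(\infty,x)$, which is a function of period 1. The basic example comes from an elliptic curve $E/\mathbf Q$ with newform $f$. One takes the real or the imaginary part of $2\pi i\int_x^y f(z)\,dz$, scales it so that its values generate $\mathbf Z$, and reduces modulo a prime $\ell$. The numbers $[u/q]$ then control the divisibility by $\ell$ of the twisted central values $L(E,\chi,1)$ of conductor $q$.

Mazur and Rubin made two conjectures about modular symbols with a single denominator $q$. The first [9] says that, before reduction, they are normally distributed. Petridis and Risager [10] proved this on average over $q$, and Kim and Lee [6] have now proved it for individual $q$. El-Baz, Strömbergsson and Wu [4] obtained the analogous Cauchy law for Dedekind sums. Both of these recent papers build on Shkredov's use [11] of expansion in $SL_2$. They discard the middle of the continued fraction of $u/q$, which barely affects the size of a symbol but loses its residue.

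The second conjecture (see [7, Conjecture B]) concerns the residues. It says that the $[u/q]$ become uniformly distributed modulo $\ell$ as $q\to\infty$, when $\ell$ is an odd prime of good ordinary reduction and $E[\ell]$ is irreducible. Lee and Sun [7] and Constantinescu and Nordentoft [3] proved it on average over $q$. For the denominators $q=p^n$ of Iwasawa theory, He and Yan [5] conjecture uniform distribution even when $u$ is confined to a class modulo $p^s$. They prove that every admissible residue occurs at least once when $n$ is large. This leaves open the possibility that, for infinitely many $n$, almost all of the symbols are divisible by $\ell$.

In this paper we exclude that possibility, and show that in every sufficiently high layer a positive proportion of the symbols avoid any given residue. We do not prove uniform distribution.

The idea is to use quadrilaterals of cusps in which two opposite sides are symbols of denominator $p^n$. If those symbols are nearly constant, the other two sides nearly agree. By factoring a number $p^{2i}-D$ in several ways, we find that the symbols at a lower layer are almost invariant under a Zariski dense subgroup of $SL_2(\mathbf Z)$. Expansion then leads to a contradiction.

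Some hypothesis on $m$ is needed, since $[u/q]$ might depend only on the classes of $u$ and $q$ modulo $N$. For a prime $v\nmid N$ let

$$(T_vm)(x,y)=m(vx,vy)+\sum_{b \bmod v}m\Big(\frac{x+b}{v},\frac{y+b}{v}\Big).$$

We call $m$ *non-Eisenstein* if for every $K\ge1$ there are a prime $v\equiv1 \bmod KN$ and an integer $k\ge1$ with

$$(T_v-v-1)^k m=m.$$

The symbols attached to $E$ have this property when $E[\ell]$ is absolutely irreducible, which for odd $\ell$ is the same as irreducible. Indeed $T_vm=a_vm$, so it is enough to find $v\equiv 1 \bmod KN\ell$ with $a_v\not\equiv 2 \bmod \ell$. If there were none, then by Chebotarev's theorem the absolute Galois group of $\mathbf Q(\mu_{KN\ell})$ would act unipotently on $E[\ell]$. Its fixed space is stable under the full Galois group, so it would act trivially. The Galois image would then be abelian, which is impossible.

**Theorem 1.** *Let $m$ be a nonzero non-Eisenstein symbol, let $p$ be any prime, and let $s\ge1$. There are $\delta>0$ and $n_0$, depending on $m$, $p$ and $s$, such that*

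$$\#\{u \bmod p^n:\ u\equiv u_0 \bmod p^s,\ [u/p^n]\ne\kappa\}\ \ge\ \delta\,p^{n-s}$$

*for every $n\ge n_0$, every $u_0$ prime to $p$, and every $\kappa\in A$.*

Remark. The prime $p$ may divide $N$ or the order of $A$. When $A$ has order 2, the theorem gives the conjectured order of magnitude for each residue. For larger $A$ it does not. In general we may apply it to $\psi\circ m$, for any character $\psi$ of $A$ that is nontrivial on the values of $m$, and obtain

$$\Big|\sum_{\substack{u \bmod p^n\\ u\equiv u_0 \bmod p^s}}\psi([u/p^n])\Big|\le(1-\delta')\,p^{n-s}$$

for some $\delta'>0$ and all large $n$. The conjecture asks for $o(p^n)$ here.

We write $U^y=\begin{pmatrix}1&y\\0&1\end{pmatrix}$. For functions $F,F'$ on a finite set, $\operatorname{dist}(F,F')$ denotes the proportion of points at which they differ. If a group acts on the set from the right, then $F^g$ denotes the function $x\mapsto F(xg)$.

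**Lemma 1.** *(Bourgain–Varjú [1], Weisfeiler [13]) Suppose that a finite set $\Sigma\subset SL_2(\mathbf Z)$ generates a Zariski dense subgroup $G$. There are a constant $C$ and a positive integer $M_0$ such that the following hold for every $Q\ge1$.*

*(a) The image of $G$ in $SL_2(\mathbf Z/Q\mathbf Z)$ contains every matrix congruent to the identity modulo $\gcd(M_0,Q)$.*

*(b) If $G$ acts on a finite set through its reduction modulo $Q$, and $F$ is any function on that set, then*

$$\operatorname{dist}(F^g,F)\le C\max_{\gamma\in\Sigma}\operatorname{dist}(F^\gamma,F)\qquad(g\in G).$$

Part (a) is strong approximation: the closure of $G$ in $SL_2(\widehat{\mathbf Z})$ is open. For (b), Theorem 1 of [1] says that the Cayley graphs of the reductions of $G$ modulo all integers $Q$ form a family of expanders. Hence

$$\|g\xi-\xi\|^2\le C\max_{\gamma\in\Sigma}\|\gamma\xi-\xi\|^2$$

in every unitary representation of such a reduction. Take for $\xi$ the tuple of characteristic functions of the level sets of $F$.

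**Lemma 2.** *(Vaserstein [12]; see also Liehl [8]) Let $D$ be a positive integer. The matrices $U^y$ and $\begin{pmatrix}1&0\\Dy&1\end{pmatrix}$, with $y\in\mathbf Z[1/p]$, generate the group of all $\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbf Z[1/p])$ for which $c$, $a-1$ and $d-1$ lie in $D\,\mathbf Z[1/p]$.*

Suppose that $\mu$ satisfies $\mu(x,y)+\mu(y,z)=\mu(x,z)$ and is invariant under a subgroup of $SL_2(\mathbf Q)$. Then $g\mapsto\mu(x,gx)$ is a homomorphism on that subgroup, independent of $x$. We call it the period map of $\mu$. It vanishes on every element that fixes a point of $\mathbf P^1(\mathbf Q)$.

The next lemma is a variant of Ihara's lemma. The device of comparing a symbol with a $p$-adically distant translate is also used by He and Yan [5].

**Lemma 3.** *Let $m$ be nonzero and non-Eisenstein. There is an integer $j\ge1$ such that*

$$m'(x,y)=m(x+p^{-j},y+p^{-j})-m(x,y)$$

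*is invariant under $\Gamma_1(Np^{2j})$, and its period map vanishes on no congruence subgroup.*

*Proof.* The invariance holds for every $j$, because $U^{p^{-j}}$ conjugates $\Gamma_1(Np^{2j})$ into $\Gamma_0(N)$.

Let $\mu$ be either $m$ or $m'$, and suppose that its period map vanishes on $\Gamma(K)$, where $Np^{2j}\mid K$. We claim that $\mu=0$. Choose $v\equiv1 \bmod KN$ and $k$ as in the definition of non-Eisenstein. Since $v\equiv1 \bmod p^j$, the operator $T_v$ commutes with translation by $p^{-j}$ on functions of period 1. Therefore $(T_v-v-1)^k\mu=\mu$.

On the other hand, we may take the residues $b$ in the definition of $T_v$ to be multiples of $K$. The $v+1$ matrices that occur are then congruent to the identity modulo $K$. Each carries a primitive vector to a primitive vector, or to $v$ times one, in the same class modulo $K$. Thus each moves every cusp within its $\Gamma(K)$-orbit. It follows that $T_v\mu=(v+1)\mu$, and the claim is proved.

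It remains to find $j$ with $m'\ne0$. If there is none, then $m$ is invariant under $U^y$ for every $y\in\mathbf Z[1/p]$. It is then also invariant under

$$\begin{pmatrix}1&0\\N&1\end{pmatrix}U^y\begin{pmatrix}1&0\\-N&1\end{pmatrix}=U^{1/N}\begin{pmatrix}1&0\\-N^2y&1\end{pmatrix}U^{-1/N}.$$

Each of these matrices fixes a cusp, so the period map of $m$ vanishes on the group they generate. By Lemma 2 that group contains $U^{1/N}\Gamma_1(N^2)U^{-1/N}$, and hence $\Gamma(N^4)$. The claim gives $m=0$, a contradiction.

From now on $j$ and $m'$ are as in Lemma 3. We put $M=Np^{2j}$ and $\Gamma=\Gamma_1(M)$, and denote the period map of $m'$ by $\chi:\Gamma\to A$. Note that $M\ge4$ and $p\mid M$.

For $Q\ge1$, let $\Delta$ be the group of matrices in $\Gamma$ whose upper right entry is divisible by $Q$, and let

$$X_Q=\Delta\backslash\Gamma.$$

The group $\Gamma$ acts on $X_Q$ through its reduction modulo $Q$. Let $D_Q=\operatorname{diag}(Q^{-1/2},Q^{1/2})$, so that $D_Qx=x/Q$. Then $\Delta'=D_Q\Delta D_Q^{-1}$ consists of the matrices in $\Gamma$ whose lower left entry is divisible by $MQ$. Since $\Delta'\subset\Gamma$, the quantity

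$$m_\sigma(x,y)=m\Big(\frac{\sigma x}{Q},\frac{\sigma y}{Q}\Big)\qquad(\sigma\in\Gamma)$$

depends only on the class of $\sigma$ in $X_Q$. We define $m'_\sigma$ in the same way. Evidently

$$m_\sigma(\gamma x,\gamma y)=m_{\sigma\gamma}(x,y)\qquad(\gamma\in\Gamma).\tag{1}$$

In the following lemma we pass between two tilings of the same covering space, in the manner of Brooks [2].

**Lemma 4.** *There are $\eta>0$ and a finite set $\mathcal L\subset\Gamma$, no element of which fixes $\infty$, with the following property. For every $Q\ge 1$ there is an $L\in\mathcal L$ such that $m'_\sigma(\infty,L\infty)\ne0$ for a proportion at least $\eta$ of the $\sigma\in X_Q$.*

*Proof.* The kernel of $\chi$ has finite index in $SL_2(\mathbf Z)$. Let $\Sigma$ be a finite set of generators for it, and let $C$ and $M_0$ be given by Lemma 1. By Lemma 3 there is a $\gamma_*\in\Gamma(MM_0)$ with $\chi(\gamma_*)\ne0$.

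Let $\mathcal F$ be a Borel fundamental domain for $\Gamma\backslash SL_2(\mathbf R)$ such that each compact set meets only finitely many of its translates. For instance, $\mathcal F$ may be lifted from a Dirichlet domain in the upper half-plane. Normalize Haar measure so that $\mathcal F$ has volume 1. Fix a compact set $O\subset\mathcal F$ of volume at least $1/2$, and put

$$\mathcal K=\{g^{-1}\gamma g:\ g\in O,\ \gamma\in\Sigma\cup\{\gamma_*\}\}.$$

Let $\epsilon=1/(5C+5)$, and choose a compact set $\Omega\subset\mathcal F$ of volume at least $1-\epsilon$. Let $\mathcal L$ consist of those $L\in\Gamma$ for which $L\infty\neq\infty$ and $L\mathcal F$ meets $\Omega\mathcal K$. Put $\eta=\epsilon/(1+|\mathcal L|)$. None of these choices depends on $Q$.

Suppose that the conclusion fails for some $Q$. Define $\Phi:SL_2(\mathbf R)\to A$ by

$$\Phi(x)=m'(\infty,D_Q\sigma\infty)\qquad(x\in D_Q\sigma\mathcal F,\ \sigma\in\Gamma).$$

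Then $\Phi(\gamma x)=\Phi(x)+\chi(\gamma)$ for $\gamma\in\Delta'$.

Call $x$ good if $x\in D_Q\sigma\Omega$ for a $\sigma$ such that $m'_\sigma(\infty,L\infty)=0$ for all $L\in\mathcal L$. The sets $D_Q\sigma\mathcal F$, with $\sigma\in\Delta\backslash\Gamma$, tile $\Delta'\backslash SL_2(\mathbf R)$. So the points that are not good fill a proportion at most $2\epsilon$ of this space. If $x\in D_Q\sigma\Omega$ is good and $k\in\mathcal K$, then $xk\in D_Q\sigma L\mathcal F$, where either $L\in\mathcal L$ or $L\infty=\infty$. In both cases

$$\Phi(xk)-\Phi(x)=m'_\sigma(\infty,L\infty)=0.$$

The sets $\rho\mathcal F$, with $\rho\in\Delta'\backslash\Gamma$, tile the same space. By averaging over $O$, we find a $g\in O$ such that $\rho g$ is good for all but a proportion $4\epsilon$ of the $\rho$. Now

$$F(\rho)=\Phi(\rho g)-\chi(\rho)$$

is a function on $\Delta'\backslash\Gamma$. Whenever $\rho g$ is good we have

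$$F(\rho\gamma)=F(\rho)-\chi(\gamma)\qquad(\gamma\in\Sigma\cup\{\gamma_*\}).$$

Thus $\operatorname{dist}(F^\gamma,F)\le4\epsilon$ for $\gamma\in\Sigma$, while $\operatorname{dist}(F^{\gamma_*},F)\ge1-4\epsilon$.

But $\Gamma$ acts on $\Delta'\backslash\Gamma$ through its reduction modulo $MQ$. By Lemma 1(a), $\gamma_*$ is congruent modulo $MQ$ to an element of the kernel of $\chi$. Lemma 1(b) now gives $1-4\epsilon\le4C\epsilon$, contrary to the choice of $\epsilon$.

We come to the construction of the quadrilaterals.

**Lemma 5.** *Let $\mathcal L$ be a finite subset of $\Gamma$, no element of which fixes $\infty$, and let $u_0$ be an integer prime to $p$. There is a power $r\ge p^s$ of $p$ with the following property. For each $L\in\mathcal L$ there are integers $e_\nu\equiv f_\nu\equiv u_0 \bmod p^s$ and matrices $\gamma_\nu\in\Gamma$, for $\nu=0,1,2$, such that $\gamma_0$ is the identity, $\gamma_1$ and $\gamma_2$ generate a Zariski dense subgroup, and*

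$$\gamma_\nu\Big(\frac{e_0}{r}\Big)=\frac{e_\nu}{r},\qquad \gamma_\nu L\Big(\frac{f_0}{r}\Big)=L\Big(\frac{f_\nu}{r}\Big).$$

*Proof.* Write $L=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, so that $c\ne0$, and let $p^t$ be the exact power of $p$ dividing $c$. For integers $r,e,f$ put

$$W(r,e,f)=\begin{pmatrix}e&af+br\\ r&cf+dr\end{pmatrix}.$$

The columns of this matrix represent the cusps $e/r$ and $L(f/r)$. We have

$$\begin{pmatrix}-c&a\\0&1\end{pmatrix}W(r,e,f)=\begin{pmatrix}ar-ce&r\\ r&dr+cf\end{pmatrix},\tag{2}$$

and so

$$(ar-ce)(dr+cf)=r^2-c\det W(r,e,f).\tag{3}$$

We shall keep the determinant fixed and factor the right side in three ways.

Let $r_0$ be a power of $p$ which, for every $L\in\mathcal L$, is divisible by the $p$-part of $Mp^{s+4t}$. Put

$$\alpha=ar_0-cu_0,\qquad \beta=dr_0+cu_0,\qquad w=\det W(r_0,u_0,u_0),$$

and

$$R(r)=r^2-cw,\qquad H=Mp^s|cw|.$$

Both $\alpha$ and $\beta$ have $p$-adic valuation $t$. By (3), $R(r_0)=\alpha\beta$, and $w$ has valuation $t$ as well. In particular none of these numbers is zero. If $r\ge r_0$ is a power of $p$, then $R(r)$ has valuation $2t$, so the $p$-part of $HR(r)$ divides $r_0$. The powers of $p$ are purely periodic modulo any integer prime to $p$. We can therefore choose powers $r_0<r_1<r_2$ of $p$ such that

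$$r_1\equiv r_0 \bmod HR(r_0),\qquad r_2\equiv r_1 \bmod HR(r_1)$$

for all $L\in\mathcal L$ at once. Then $R(r_1)/R(r_0)$ and $R(r_2)/R(r_1)$ are integers congruent to 1 modulo $H$.

We take $r=r_2$ and $\lambda_\nu=R(r_\nu)/R(r_0)$. The integers $\lambda_0=1,\lambda_1,\lambda_2$ are distinct. Moreover $\lambda_\nu$ and $\lambda_2/\lambda_\nu$ are integers congruent to 1 modulo $H$. Define $e_\nu$ and $f_\nu$ by

$$ar-ce_\nu=\alpha\lambda_\nu,\qquad dr+cf_\nu=\beta\lambda_2/\lambda_\nu.$$

Since $r\equiv r_0 \bmod H$, we have $ce_\nu\equiv cf_\nu\equiv cu_0 \bmod H$. Thus $e_\nu$ and $f_\nu$ are integers congruent to $u_0$ modulo $Mp^sw$.

Let $W_\nu=W(r,e_\nu,f_\nu)$. Because $\alpha\beta\lambda_2=R(r)$, equation (3) gives $\det W_\nu=w$. Also $W_\nu\equiv W_0 \bmod Mw$. Hence

$$\gamma_\nu=W_\nu W_0^{-1}$$

lies in $\Gamma(M)$, and it acts on the two cusps as required.

It remains to prove Zariski density. Put $P=\alpha$ and $P'=\beta\lambda_2$. For $W_\nu$, the right side of (2) is

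$$B_\nu=\begin{pmatrix}P\lambda_\nu&r\\ r&P'/\lambda_\nu\end{pmatrix}.$$

So the $\gamma_\nu$ are simultaneously conjugate to the matrices $B_\nu B_0^{-1}$, and

$$\operatorname{tr}\gamma_\nu=2+\frac{PP'(\lambda_\nu-1)^2}{\lambda_\nu(PP'-r^2)}.$$

For $\nu=1,2$ this differs from 2. The trace of an element of $\Gamma(M)$ is congruent to 2 modulo $M^2$, and $M^2\ge16$. Hence $\gamma_1$ and $\gamma_2$ are hyperbolic.

A common eigenvector would give a vector $y=(y_1,y_2)\ne0$ with both $B_1y$ and $B_2y$ proportional to $B_0y$. But

$$\det(B_0y,B_\nu y)=(1-\lambda_\nu)\Big(Py_1(ry_1+P'y_2)+\lambda_\nu^{-1}P'y_2(Py_1+ry_2)\Big).$$

If this vanishes for both $\nu=1$ and $\nu=2$, then

$$y_1(ry_1+P'y_2)=y_2(Py_1+ry_2)=0.$$

If one coordinate of $y$ is zero, these equations force the other to be zero. If neither is zero, they say that $B_0y=0$. Both are impossible. Two hyperbolic matrices with no common eigenvector generate a Zariski dense subgroup of $SL_2$, and the lemma follows.

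*Proof of Theorem 1.* There are only finitely many classes modulo $p^s$, so we may fix the integer $u_0$. Take $\mathcal L$ and $\eta$ from Lemma 4, and then $r$ from Lemma 5. Choose $C$ and $M_0$ so that Lemma 1 holds for each of the finitely many pairs $\{\gamma_1,\gamma_2\}$ supplied by Lemma 5. All of these are independent of $n$ and $\kappa$.

Put

$$q=p^n,\qquad Q=q/r,\qquad \tau=Q/p^j.$$

We take $n$ so large that $\tau$ is an integer divisible by $\gcd(M_0,Q)$. Let $\varepsilon$ be the proportion of the $u\equiv u_0 \bmod p^s$ for which $[u/q]\ne\kappa$. We have to bound $\varepsilon$ from below.

The class of $\sigma$ in $X_Q$ is determined by the top row of $\sigma$, regarded as a point of $\mathbf P^1(\mathbf Z/Q\mathbf Z)$. The first entry of this row is prime to $p$. Hence the matrices $U^h$, with $h$ running modulo $Q$, represent each class exactly once. Now

$$m_{U^h}(\infty,e/r)=\Big[\frac{rh+e}{q}\Big].$$

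If $e\equiv u_0 \bmod p^s$, the numerators $rh+e$ are distinct modulo $q$ and congruent to $u_0$ modulo $p^s$. For each such $e$ we therefore have

$$m_\sigma(\infty,e/r)=\kappa\tag{4}$$

for all $\sigma\in X_Q$ outside a proportion $\varepsilon_1=r\varepsilon$.

Let $L$ be the element of $\mathcal L$ that Lemma 4 provides for this $Q$, and let $e_\nu,f_\nu,\gamma_\nu$ be as in Lemma 5. Define two functions on $X_Q$ by

$$S(\sigma)=m_\sigma(\infty,L\infty),\qquad F(\sigma)=m_\sigma\big(e_0/r,\,L(f_0/r)\big).$$

We go around the quadrilateral with vertices $\infty$, $e_\nu/r$, $L(f_\nu/r)$ and $L\infty$. By (1) and Lemma 5,

$$S(\sigma)=m_\sigma(\infty,e_\nu/r)+F(\sigma\gamma_\nu)-m_{\sigma L}(\infty,f_\nu/r).$$

The map $\sigma\mapsto\sigma L$ permutes $X_Q$. So by (4), the first and last terms cancel outside a proportion $2\varepsilon_1$. Thus

$$\operatorname{dist}(S,F^{\gamma_\nu})\le2\varepsilon_1\qquad(\nu=0,1,2).$$

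In particular $\operatorname{dist}(F^{\gamma_\nu},F)\le4\varepsilon_1$ for $\nu=1,2$.

By Lemma 1(a), the matrix $U^\tau$ is congruent modulo $Q$ to an element of the group generated by $\gamma_1$ and $\gamma_2$. Lemma 1(b) gives $\operatorname{dist}(F^{U^\tau},F)\le4C\varepsilon_1$, and consequently

$$\operatorname{dist}(S^{U^\tau},S)\le(4C+4)\varepsilon_1.\tag{5}$$

On the other hand $\tau/Q=p^{-j}$, so the definition of $m'$ shows that

$$S(U^hU^\tau)-S(U^h)=m'_{U^h}(\infty,L\infty).\tag{6}$$

By the choice of $L$, this is nonzero for a proportion at least $\eta$ of the $h$. Comparing with (5), we obtain

$$\varepsilon\ge\frac{\eta}{(4C+4)r},$$

which proves the theorem.

Lemmas 1 and 4 hold for every modulus, and the argument has used only a bounded power of $p$. We can therefore hold the exponent of $p$ fixed and let the rest of the denominator grow, provided that most fractions with that part of the denominator are reduced.

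**Theorem 2.** *Let $m$, $p$ and $s$ be as in Theorem 1. There are $\delta>0$ and $n_0$ with the following property. Suppose that $q=p^nk$, where $n\ge n_0$, $p\nmid k$ and $\varphi(k)\ge(1-\delta)k$. Then, for every $u_0$ prime to $p$ and every $\kappa\in A$, we have $[u/q]\ne\kappa$ for a proportion at least $\delta$ of the reduced residues $u \bmod q$ with $u\equiv u_0 \bmod p^s$.*

For example, with $p=2$ there is a single exponent $n_0$ for which the conclusion holds at $q=2^{n_0}k$ for every large prime $k$.

*Proof of Theorem 2.* We keep $\mathcal L,\eta,r,C$ and $M_0$, and again put $Q=q/r$ and $\tau=Q/p^j$. The condition that $\tau$ be an integer divisible by $\gcd(M_0,Q)$ holds once $n$ is large, whatever $k$ may be. Let $\varepsilon$ be the proportion in question, and let $\theta=1-\varphi(k)/k$.

The matrices $U^h$ still represent $Q$ distinct classes, but they need no longer exhaust $X_Q$. Counting the points of $\mathbf P^1(\mathbf Z/Q\mathbf Z)$ whose first coordinate is prime to $p$, we find that

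$$|X_Q|\le Q\prod_{v\mid k}\Big(1+\frac1v\Big)\le\frac{Q}{1-\theta},$$

where the product is over primes. So the other classes form a proportion at most $\theta$. Also $rh+e$ has a factor in common with $k$ for exactly a proportion $\theta$ of the $h$. It follows that (4) holds outside a proportion

$$\varepsilon_1=r\varepsilon+2\theta.$$

The derivation of (5) from (4) is unchanged. Equation (6) applies to all but a proportion $\theta$ of the classes. Hence Lemma 4 gives

$$\eta\le(4C+4)(r\varepsilon+2\theta)+\theta.$$

If $\theta\le\eta/(16C+18)$, then $\varepsilon\ge\eta/((8C+8)r)$, and the theorem follows.

The proofs need the two opposite sides of each quadrilateral to be constant almost everywhere, and so they cannot detect a small bias. They also need a proper divisor of $q$. It would be interesting to know whether the conclusion of Theorem 2, without the congruence condition on $u$, holds for all large prime $q$.
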